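# A short proof of the tunneling formula for magnetic double wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Fournais, Guedes Bonthonneau, Morin and Raymond on the eigenvalue splitting of the two-dimensional magnetic Laplacian with two symmetric wells. We integrate the eigenvalue equation in the variable transverse to the axis of the wells. Division by $B-\min B$ then reduces the problem to two first-order ordinary differential equations. No pseudodifferential calculus is used, and the prefactor is obtained in closed form.

## 1. The result

On $L^2(\mathbb R^2)$ let
$$L=(-ih\partial_x)^2+(-ih\partial_y-A)^2,\qquad A(x,y)=\int_0^xB(s,y)\,ds,\qquad \alpha=\partial_yA .$$
The hypotheses are those of [FGMR].

- **(H1)** $B$ is smooth and even in each variable. Its minimum $b>0$ is attained exactly at $(0,\pm c)$, $c>0$, and is non-degenerate. Also $\liminf_\infty B>b$.
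- **(H2)** $B$ and $\alpha$ extend holomorphically in $x$ to $|\operatorname{Im}x|<r$, where they are bounded with all their derivatives. For some $\varepsilon\in(0,1)$ and $a=(1-\varepsilon)b$, we have there $|B-b|\le\varepsilon b$ and $|\partial_yB|\le a/(2r)$.
- **(H3)** The zeros of $B-b$ are exactly $x=\pm i\gamma(y)$, where $\gamma$ is real and smooth, $\|\gamma\|_\infty<r$, $\gamma(\pm c)=0$ and $\gamma'(-c)>0>\gamma'(c)$. For $y\ne\pm c$ we have $\partial_xB(i\gamma(y),y)\neq0$.
- **(H4)** $\operatorname{Re}(\partial_xB/B)\ge0$ when $\operatorname{Re}x\ge0$.

Thus $\gamma$ is even, positive on $(-c,c)$, and negative for $|y|>c$. Define the real functions and the number
$$\beta(t,y)=B(it,y),\qquad G(t,y)=\int_0^t\beta(s,y)\,ds,\qquad \Gamma(y)=G(\gamma(y),y),\qquad S=\int_{-c}^c\Gamma>0 .$$
With $B_{xx}$ and $B_{yy}$ evaluated at $(0,c)$, put
$$\mu=\frac{(\sqrt{B_{xx}}+\sqrt{B_{yy}})^2}{4b},\qquad \omega=-\Gamma'(c)=b\sqrt{B_{yy}/B_{xx}} .$$
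Finally let
$$v(y)=-\frac{\partial_t\beta(\gamma(y),y)}b,\qquad W(y)=\mu+\Big(\frac{B_x^2+B_y^2}{2b^2}-\frac{\Delta B}{4b}\Big)(i\gamma(y),y).$$
Taylor's formula at $(0,c)$ gives
$$v(c)=0,\qquad -v'(c)=2W(c)=\sqrt{B_{xx}B_{yy}}/b.\tag{1}$$

**Theorem.** *Under (H1)–(H4), the two lowest eigenvalues of $L$ satisfy, as $h\to0$,*
$$\lambda_2-\lambda_1=c_0\,h^{3/2}e^{-S/h}\big(1+O(h^{1/2})\big),\qquad c_0=2v(0)\sqrt{\frac\omega\pi}\,\exp\int_0^c\frac{2W+v'}{v}\,dy>0 .$$
*The ground state is even under $(x,y)\mapsto(-x,-y)$.*

### Previous results

Electric double wells were treated by Harrell [H], Simon [Si] and Helffer–Sjöstrand [HS]. Purely magnetic tunneling formulas were proved for Neumann boundaries in [BHR] and for radial wells in [FMR].

The asymptotics above, with a less explicit constant, is Theorem 1.8 of [FGMR], and theirs is the only proof I know. It uses an operator-valued pseudodifferential normal form, a non-self-adjoint Grushin parametrix, and a Fefferman–Phong inequality for the exotic weights of [DR]. It then needs WKB quasimodes to all orders, their exponentially accurate comparison with one-well ground states, and an interaction matrix. The recent simplification of Agmon estimates in [GMR] concerns one-dimensional electric wells.

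### What is new

The proof below uses none of these tools. It studies the integrals
$$[m\psi](y)=\int_{\mathbb R}m(x,y)\,\psi(x,y)\,dx,$$
where $\psi$ is a combination of the two true eigenfunctions and $m$ is holomorphic in $x$. The eigenvalue equation makes $[m\psi]$ small when $B-b$ divides $m$. Since $B-b$ has two zeros in $x$, only two such integrals matter. They solve a triangular system of differential equations (§5), whose remainders are controlled by energy estimates (§4). Integrating the system gives the decay and the splitting together (§6).

The formula for $c_0$ in terms of $B$ alone is also new. The proof does not need the side conditions $\varepsilon<1/3$ and $|\Gamma|\le\tilde r$ that enter through Propositions 3.2 and 2.5 of [FGMR].

I borrow the coordinate $X=A(x,y)$ from [HK, RV]. The idea of placing the exponential weight on the guiding-centre variable is from [FGMR]. The end of the argument is a version of the classical Wronskian computation for double wells.

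Apart from textbook facts, the only quoted result is the following one-well expansion, which [FGMR] also quotes. It contains no exponentially small information.

**One-well expansion** ([HK, Theorem 1.6], [RV, Corollary 1.7]). *Let a smooth field, bounded with all derivatives, have a unique minimum $b>0$. Assume that this minimum is non-degenerate, with Hessian $H$, and that the lower limit at infinity exceeds $b$. Then the $j$-th eigenvalue of the magnetic Laplacian is*
$$hb+h^2\Big(\frac{(\operatorname{Tr}H^{1/2})^2}{4b}+(j-1)\frac{\sqrt{\det H}}b\Big)+O(h^3).$$

**Notation.** Throughout, $h$ is small. The constants $C,\delta>0$, and those implicit in $\lesssim$ and $\asymp$, are independent of $h$. We write $\check u(x,y)=u(-x,-y)$ and $\check f(y)=f(-y)$.

## 2. The equation to be studied

Put $D=\partial_y-i\partial_x$ and $d=hD-iA$. Then, for functions $m$ and $u$,
$$d^*d=L-hB,\qquad dd^*=L+hB,\qquad d^*=-d-2ih\partial_x,\qquad d(mu)=m\,du+h(Dm)u.\tag{2}$$

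**Lemma 1.** *The two lowest eigenvalues of $L$ are, in some order, $\lambda_\pm=hb+h^2\mu+O(h^3)$, with Schwartz eigenfunctions satisfying $\check\psi_\pm=\pm\psi_\pm$.*

*Proof.* Let $L^1$ be the one-well operator obtained by adding to $B$ a non-negative bump at $(0,-c)$, supported in $y<-c/2$. Let $\lambda^1_j$ be its eigenvalues, and let $\mathcal E,\mathcal E^1$ be the quadratic forms of $L-hb$ and $L^1-hb$. By (2), $\mathcal E(u)\ge h\int(B-b)|u|^2$, and similarly for $\mathcal E^1$.

Take a smooth $\chi(y)\geq 0$ with $\chi^2+\check\chi^2=1$ and $\chi=0$ for $y\le-c/4$. If $\check u=\pm u$, then $2\|\chi u\|^2=\|u\|^2$, and the IMS formula gives
$$2\mathcal E^1(\chi u)=\mathcal E(u)+2h^2\|\chi'u\|^2\le(1+Ch)\,\mathcal E(u).$$
So in each parity class the $j$-th min-max value of $L$ is at least $\lambda_j^1-O(h^3)$.

Conversely, the normalized ground state of $L^1$ has mass $O(h)$ in $y<c/2$. Multiply it by $\chi(y-c/4)$ and extend it evenly or oddly. The Rayleigh quotient of the result is $\lambda^1_1+O(h^3)$.

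Since $L\ge hB$, the essential spectrum lies above $h\liminf_\infty B$. So these lowest min-max values are eigenvalues. For fixed $h$, their eigenfunctions decay exponentially, and are Schwartz by elliptic regularity. ∎

Put $E=(\lambda_++\lambda_-)/(2h)$ and $\nu=(\lambda_+-\lambda_-)/(2h^2)$. Every $\psi\in\operatorname{span}(\psi_+,\psi_-)$ satisfies
$$(L-hE)\psi=h^2\nu\check\psi,\qquad E=b+h\mu+O(h^2),\qquad \nu=O(h).$$
Our task is to compute $\nu$. From now on $\psi$ lies in this span, and constants do not depend on $\psi$.

Let $\psi_n=(d/h)^n\psi$. Applying $d/h$ repeatedly and using (2), we get
$$d^*\psi_{n+1}+\big((2n+1)B-E\big)\psi_n+\sum_{j<n}c_{nj}\psi_j=(-1)^nh\nu\,\check\psi_n ,\tag{3}$$
where $\check\psi_n$ is the reflection of $\psi_n$. Each $c_{nj}$ is a constant multiple of $D^{n-j}B$. In particular $c_{10}=DB$, $c_{21}=4DB$ and $c_{20}=D^2B$. We only need $n\le4$.

## 3. The complex magnetic field

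We use $(X,y)$, with $X=A(x,y)$, as coordinates and keep the same names for functions. This is possible because $\operatorname{Re}B\ge a$, so that
$$|A(x,y)-A(x',y)|\ge a|x-x'|.\tag{4}$$

**Lemma 2.** *There is a smooth, even, bounded function $\rho\ge|\Gamma|+\delta$ such that $\Omega=\{|\operatorname{Im}X|<\rho(y)\}$ lies in the image of $\{|\operatorname{Im}x|<r_1\}$ for some $r_1<r$, and on $\Omega$*
$$\operatorname{Re}B\ge b/2,\qquad \operatorname{Re}B\ge|\operatorname{Im}\alpha|+|\rho'|+\delta.\tag{5}$$

*Proof.* Fix $y$ and write $x=s+it$. By (H4), $\partial_t\arg B\ge0$ for $s\ge0$. Hence $\operatorname{Im}B\ge0$ for $s,t\ge0$. It follows that, for $t\geq0$,
$$\partial_t\beta=-\partial_s\operatorname{Im}B|_{s=0}\le0,\qquad \operatorname{Im}A(s+it,y)\ge G(t,y).$$
The second inequality holds for all $s$, by symmetry. Since $A$ is open and satisfies (4), the image of $|\operatorname{Im}x|<t$ therefore contains the strip $|\operatorname{Im}X|<G(t,y)$.

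Next, $\operatorname{Re}X$ has the sign of $s$, and $\partial_XB=\partial_xB/B$. So (H4) says that on each horizontal line of this strip, $\operatorname{Re}B$ is smallest at $\operatorname{Re}X=0$. Using also $\partial_x\alpha=\partial_yB$, we find on the strip
$$\operatorname{Re}B\ge\beta(t,y),\qquad |\operatorname{Im}\alpha|\le\frac{at}{2r},\qquad|\partial_yG(t,y)|\le\frac{at}{2r}.$$

Fix $r_1\in(\|\gamma\|_\infty,r)$ and put $\kappa=r_1/r<1$. We take $\rho(y)=G(t(y),y)$. It suffices to find a smooth even $t(y)\in[|\gamma|+\delta,r_1]$ along which
$$\beta\ge b/2,\qquad \beta|t'|+at/r\le\kappa\beta .$$

If $a\ge b/2$, take $t=r_1$.

If $a<b/2$, let $t(y)$ be the zero of $\beta(t,y)-\frac b2(1+t/r_1)$. This function is at least $\delta$ at $t=|\gamma|$ and at most $0$ at $t=r_1$. Its $t$-derivative is bounded and is at most $-b/(2r_1)$. So $t(y)$ is well defined and smooth, lies in the required interval, and satisfies $|t'|\le\kappa a/b\le\kappa/2$. Moreover $\beta\ge\max(b/2,\,bt/r_1)$, whence $at/r\le\kappa\beta/2$. ∎

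Let $\mathcal H$ be the algebra of smooth functions on $\Omega$ that are holomorphic in $X$ and bounded with all derivatives. It contains $\alpha$, $B^{\pm1}$, $(3B-b)^{-1}$ and $(5B-b)^{-1}$. It is stable under $\partial_x$ and $D$. Write $m\equiv m'$ if $m-m'\in(B-b)\mathcal H$. Put
$$Q=\frac{B-b}{X^2+\Gamma^2},\qquad q(y)=Q|_{X=\pm i\Gamma},\qquad m_0=\frac Qq,\qquad m_1=(iX-\Gamma)Q .$$
Differentiating $\beta-b=(\Gamma^2-G^2)Q$ in $t$ gives $v=2\Gamma q$.

**Lemma 3 (division).** *We have $q\ge\delta$ and $\Gamma,q,m_0,m_1\in\mathcal H$. Also $|\Gamma|\ge\delta$ for $|y|\ge2c$. Every $m\in\mathcal H$ satisfies $m\equiv a_0(y)m_0+a_1(y)m_1$ for some $a_0,a_1\in\mathcal H$. In particular $1\equiv m_0$.*

*Proof.* The function $(B-b)/(x^2+\gamma^2)$ is a second divided difference of $B$, so it is bounded. By (4), $Q$ is bounded on $|\operatorname{Im}x|<r$. Let $K=1+2br$, so that $|X\pm iK|\ge1$, and put
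$$Q_1=(X^2+K^2)Q=B-b+(K^2-\Gamma^2)Q .$$
Then $Q_1$ is bounded, and it has no zeros by (H1) and (H3).

We claim that $|Q_1|\ge\delta$ for $|\operatorname{Im}x|\le r_1$. Otherwise $Q_1(x_n,y_n)\to0$ along a sequence in this region. By the theorems of Montel and Hurwitz, $Q_1(\operatorname{Re}x_n+\cdot\,,y_n)\to0$ locally uniformly. Thus $B(\operatorname{Re}x_n+s,y_n)\to b$ for every real $s$, contradicting (H1).

Hence $|q|\ge\delta$. For $|y|\ge2c$ we have $\delta\le B(0,y)-b\le C|\gamma|$, so $|\Gamma|$ and $|v|$ are bounded below there. Differentiating $\beta(\gamma(y),y)=b$ now shows that all derivatives of $\gamma$, and so of $\Gamma$, are bounded.

For $X_0=\pm i\Gamma(y)$, the divided difference
$$\frac{m(X,y)-m(X_0,y)}{X-X_0}=\int_0^1\partial_Xm\big(X_0+s(X-X_0),y\big)\,ds$$
therefore preserves $\mathcal H$. So $Q$, $q^{\pm1}$, $Q_1^{\pm1}$ and $XQ=Q_1X/(X^2+K^2)$ all lie in $\mathcal H$. The function $q$ is real and $q(c)=B_{xx}(0,c)/(2b^2)>0$, so $q\geq\delta$.

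Finally, $m\equiv nQ$ with $n=(K^2-\Gamma^2)m/Q_1\in\mathcal H$. Two divided differences give
$$n\in a_0/q+a_1(iX-\Gamma)+(X^2+\Gamma^2)\mathcal H,$$
which is the required decomposition. Its coefficients can be read off at the two zeros of $B-b$, because
$$(m_0,m_1)=(1,0)\ \text{ at } iX=\Gamma,\qquad (m_0,m_1)=(1,-v)\ \text{ at }iX=-\Gamma.\tag{6}$$
This gives $1\equiv m_0$. ∎

## 4. Weighted estimates

A *weight* is a bounded function $\Phi(y)\ge0$, independent of $h$, with Lipschitz derivative and $|\Phi'|\le|\Gamma|$. For functions of $y$, put $|f|_\Phi=\|e^{\Phi/h}f\|_{L^2}$.

In the coordinates $(X,y)$, let $\xi=-ih\partial_X$ and $p=-ih\partial_y-X$. The chain rule gives
$$B^{-1}L=\xi B\xi+(p+\xi\alpha)B^{-1}(p+\alpha\xi),\qquad d=ip+(B+i\alpha)\xi.\tag{7}$$
After Fourier transformation in $X$, the operator $\xi$ becomes a variable, $X=ih\partial_\xi$, and $p=-ih(\partial_y+\partial_\xi)$.

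Define $Y(\xi,y)$ and $\theta(\xi,y)$ by
$$\int_Y^y\rho=\rho(y)\,\xi,\qquad\theta=\frac{\Phi'(Y)}{\rho(Y)} .$$
For constant $\rho$, $Y=y-\xi$ is the usual guiding centre. By Lemma 2, $|\theta|\le\theta_0$ for some $\theta_0<1$, and $\theta$ is uniformly Lipschitz in $\xi$. For a Schwartz function $u$, put
$$\tilde u(\xi,y)=e^{\Phi(Y)/h}\int e^{-iX\xi/h}u\,dX .$$
Differentiating the definition of $Y$ gives $\partial_\xi\Phi(Y)=-\theta\rho(y)$ and $(\partial_y+\partial_\xi)\Phi(Y)=-\theta\rho'(y)\xi$. So under $u\mapsto\tilde u$,
$$X\ \text{ becomes }\ Z=X+i\theta\rho(y),\qquad p\ \text{ becomes }\ p-i\theta\rho'(y)\xi.\tag{8}$$
Multiplication by $m\in\mathcal H$ becomes $m(Z):=e^{\Phi(Y)/h}m(X,y)e^{-\Phi(Y)/h}$.

We use the norms
$$\|w\|^2=h^{-1/2}\iint|w|^2\,d\xi\,dy,\qquad\|u\|_\Phi=\|\tilde u\|,\qquad\|u\|_{\Phi,1}^2=h^{-1}\big(\|\xi\tilde u\|^2+\|p\tilde u\|^2\big).$$
The uncertainty principle gives $\|u\|_\Phi\le\|u\|_{\Phi,1}$. Since $\rho$ is even, $\|\check u\|_{\check\Phi}=\|u\|_\Phi$.

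The next lemma lets us treat $\theta$ as a constant. It is the usual localization proof of Gårding's inequality. Fix $\chi\in C_c^\infty(\mathbb R)$ with $\int|\chi|^2=1$, and define an isometry $V$, which adds a variable $s$, by
$$(Vw)(\xi,s,y)=h^{-3/8}\chi\big(h^{-3/4}(\xi-s)\big)\,w(\xi,y).$$
Let $Z_0=X+i\theta(s,y)\rho(y)$. In the variables $(X,s,y)$, this is a multiplication operator whose values lie in $\Omega$.

**Lemma 4.** *Let $P$ be a sum of products of $\theta$, bounded functions of $y$, and operators $m(Z)$ with $m\in\mathcal H$, or a matrix of such sums. Let $P_0$ be the function obtained by replacing $\theta$ with $\theta(s,y)$ and $Z$ with $Z_0$. Then*
$$\|P\|\le C,\qquad\|VP-P_0V\|\le Ch^{1/4}.$$
*In particular, a pointwise bound $\operatorname{Re}P_0\ge\lambda$ implies $\operatorname{Re}P\ge\lambda-Ch^{1/4}$.*

*Proof.* It suffices to treat each factor at fixed $y$. We have $\|V\theta-\theta(s,y)V\|\lesssim h^{3/4}$ and $\|XV-VX\|\lesssim h^{1/4}$. Hence $\|Z_0V-VZ\|\lesssim h^{1/4}$.

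Let $\mathcal C$ be the boundary of the strip $|\operatorname{Im}\zeta|<\frac12(1+\theta_0)\rho(y)$. Let $Z_1$ be $X$, $Z$, $Z_0$, or the adjoint of one of these. A Neumann series, followed by the spectral theorem for $X$, gives
$$\int_{\mathcal C}\|(\zeta-Z_1)^{-1}w\|^2|d\zeta|\lesssim\int_{\mathcal C}\|(\zeta-X)^{-1}w\|^2|d\zeta|\lesssim\|w\|^2 .$$
For $(Z_1,J)=(X,\mathrm{Id})$ or $(Z_0,V)$, Cauchy's formula gives, weakly,
$$m(Z_1)J-Jm(Z)=\frac1{2\pi i}\int_{\mathcal C}m(\zeta,y)\,(\zeta-Z_1)^{-1}(Z_1J-JZ)(\zeta-Z)^{-1}d\zeta .$$
To justify this, apply it to $me^{-\eta X^2}$ and let $\eta\downarrow0$. By Cauchy–Schwarz, the left side has norm at most $C\|Z_1J-JZ\|$. The two choices of $(Z_1,J)$ give the two estimates. ∎

**Lemma 5.** *For Schwartz $u$ and $m\in\mathcal H$,*
$$\operatorname{Re}\langle B^{-1}Lu,u\rangle_\Phi\ge\delta h\|u\|_{\Phi,1}^2,\qquad\big|[mu]\big|_\Phi\lesssim\|u\|_{\Phi,1}.$$

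*Proof.* Put $\tau=\alpha(Z)-i\theta\rho'$. By (7) and (8), the scalar product is the quadratic form of
$$P=\begin{pmatrix}B+\tau B^{-1}\tau&\tau B^{-1}\\B^{-1}\tau&B^{-1}\end{pmatrix},\qquad B=B(Z),$$
evaluated at $(\xi\tilde u,p\tilde u)$. The bounded real symmetric matrix $\operatorname{Re}P_0$ has last entry $\operatorname{Re}B/|B|^2$. Its determinant is $\big((\operatorname{Re}B)^2-(\operatorname{Im}\tau_0)^2\big)/|B|^2$, where now $B=B(Z_0)$. Both are bounded below by (5). Lemma 4 gives the first inequality.

For the second, let $F(\xi)=\int|\tilde u|^2dy$. Then
$$hF'=2\operatorname{Re}\int ip\tilde u\;\overline{\tilde u}\,dy,\qquad\sup F\le\tfrac12\int|F'|\le\|u\|_{\Phi,1}^2,\qquad F(0)=\big|[Bu]\big|_\Phi^2.\tag{9}$$
By (8), $h^{1/2}\|u\|_{\Phi,1}\asymp\|\xi u\|_\Phi+\|pu\|_\Phi$. The commutators of $\xi$ and $p$ with an element of $\mathcal H$ lie in $h\mathcal H$. So multiplication by $m/B$ is bounded for $\|\cdot\|_{\Phi,1}$, by Lemma 4. Apply (9) to $mu/B$. ∎

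We can now control $\psi$ and all the $\psi_n$ by a single function of $y$.

**Proposition 6.** *Let $N_\Phi=\|\psi\|_\Phi+|\nu|e^{\sup\Phi/h}\|\psi\|_0$. For $n\le4$ and $m\in\mathcal H$,*
$$\|\psi_n\|_{\Phi,1}+\big|[m\psi_n]\big|_\Phi+\big|\nu[m\check\psi_n]\big|_\Phi\lesssim N_\Phi.\tag{10}$$
*Conversely,*
$$N_\Phi\lesssim\big|[B\psi]\big|_\Phi+|\nu|e^{\sup\Phi/h}\|\psi\|_0.\tag{11}$$

*Proof.* In (3), write $d^*\psi_{n+1}=(L/h-B)\psi_n$, divide by $B$, and take the scalar product with $\psi_n$. By (5), $\operatorname{Re}(b/B)\le2$ on $\Omega$. Lemmas 4 and 5 therefore give
$$\delta\|\psi_n\|_{\Phi,1}^2+(2n-2-Ch^{1/4})\|\psi_n\|_\Phi^2\le C\Big(\sum_{j<n}\|\psi_j\|_\Phi+h|\nu|e^{\sup\Phi/h}\|\psi_n\|_0\Big)\|\psi_n\|_\Phi .$$
For $\Phi=0$, the term containing $\nu$ is absorbed on the left, and induction on $n$ gives $\|\psi_n\|_{0,1}\lesssim\|\psi\|_0$. With this bound, the same induction gives $\|\psi_n\|_{\Phi,1}\lesssim N_\Phi$. Lemma 5, with the weights $\Phi$ and $0$, gives the rest of (10).

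For (11), write $N=N_\Phi$ and $w=\tilde\psi$, and let $F$ be as in (9) with $u=\psi$. Use $d\psi=h\psi_1$ with (7) and (8), and commute $\xi$ to the left. This gives
$$\|ipw+\xi Pw\|\lesssim hN,\qquad P=B(Z)+i\tau,$$
and $\operatorname{Re}P_0\ge\delta$ by (5).

Take the real part of the scalar product with $\operatorname{sgn}(\xi)w$. By (9), the term $ipw$ contributes $-h^{1/2}F(0)$. For the other term, use Lemma 4 with $\|\xi w\|\lesssim h^{1/2}N$ and $\|V|\xi|-|s|V\|\lesssim h^{3/4}$:
$$\operatorname{Re}\langle Pw,|\xi|w\rangle=\operatorname{Re}\langle P_0Vw,|s|Vw\rangle+O(h^{3/4}N^2)\ge\delta\langle w,|\xi|w\rangle-Ch^{3/4}N^2 .$$
Hence $h^{-1/2}\langle w,|\xi|w\rangle\lesssim F(0)+h^{1/4}N^2$. Splitting the integral $\|w\|^2$ at $|\xi|=\eta h^{1/2}$ and using $\sup F\lesssim N^2$, we obtain
$$\|w\|^2\lesssim\eta N^2+\eta^{-1}\big(F(0)+h^{1/4}N^2\big).$$
Choose $\eta$ small, and then $h$ small. We get $\|\psi\|_\Phi\le N/2+CF(0)^{1/2}$, which proves (11). ∎

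## 5. Reduction to two differential equations

On $I=[-c/2,\infty)$, put
$$k=-\frac{2W+v'}{2v}.$$
By (1) and Lemma 3, $k$ is smooth, and $k$ and $k'$ are bounded.

**Proposition 7.** *Let $f=[m_0\psi]$ and $z_0=[m_1\psi]$. There are bounded smooth functions $l_0,l_1$ on $I$, independent of $h$ and $\psi$, such that $z=z_0+h(l_0f+l_1z_0)$ satisfies*
$$hf'=(\Gamma+hk)f+z/q+R_1,\qquad hz'=-(\Gamma+hk)z-h\nu\check f+R_2\tag{12}$$
*on $I$. For every weight $\Phi$,*
$$|1_IR_1|_\Phi+|1_IR_2|_\Phi\lesssim h^2N_\Phi,\qquad N_\Phi\lesssim|f|_\Phi+|\nu|e^{\sup\Phi/h}\|\psi\|_0.\tag{13}$$

*Proof.* In this proof, $O(h^j)$ denotes a function of $y$ whose norm $|\cdot|_\Phi$ is $\lesssim h^jN_\Phi$. All such bounds come from (10).

*Eliminating $\psi_1$ and $\psi_2$.* By (2) and integration by parts in $x$,
$$[m\,d^*\psi_{n+1}]=-h[m\psi_{n+2}]+2ih[(\partial_xm)\psi_{n+1}].\tag{14}$$
This is $O(h)$ for $n\le2$. So (3) with $n=0$ gives
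$$[m\psi]=O(h)\quad\text{whenever }m\equiv0.\tag{15}$$
In particular $[B\psi]=bf+O(h)$, and (11) yields the second estimate in (13). Applying (15) to $\check\psi$ with weight $0$ gives $\nu[\check\psi]=\nu\check f+O(h)$.

Next multiply (3), for $n=1$ and $n=2$, by $m/((2n+1)B-b)$ and integrate in $x$. With (15), we obtain
$$[m\psi_1]=-\Big[m\frac{DB}{2b}\psi\Big]+O(h),\qquad[m\psi_2]=\Big[m\Big(\frac{(DB)^2}{2b^2}-\frac{D^2B}{4b}\Big)\psi\Big]+O(h).$$
Put
$$Tm=Dm-\frac{DB}{2b}m,\qquad\sigma=\mu+\frac{(DB)^2}{2b^2}-\frac{D^2B}{4b}.$$
Equations (3) and (14), with $n=0$ and $m=1$, now give
$$[(B-b)\psi]=h[\sigma\psi]+h\nu\check f+O(h^2).$$
Since $[u]'=[Du]$ and $hD\psi=iX\psi+h\psi_1$, we also have
$$h[m\psi]'=[iXm\psi]+h[(Tm)\psi]+O(h^2).$$

*The system.* The definitions of $m_0$ and $m_1$ give the exact identities
$$iXm_0=\Gamma m_0+m_1/q,\qquad iXm_1=-\Gamma m_1-(B-b).$$
By Lemma 3, we can write $Tm_0\equiv k_{00}m_0+k_{01}m_1$ and $Tm_1-\sigma\equiv k_{10}m_0+k_{11}m_1$. Therefore
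$$\begin{aligned}hf'&=\Gamma f+z_0/q+h(k_{00}f+k_{01}z_0)+O(h^2),\\hz_0'&=-\Gamma z_0+h(k_{10}f+k_{11}z_0)-h\nu\check f+O(h^2).\end{aligned}$$
We show below that, on $I$,
$$k_{11}=-k_{00},\qquad k_{10}=v(k-k_{00}).\tag{16}$$
Take $l_0=q(k_{00}-k)$ and $l_1=qk_{01}$. Substitution, using (16) and $v=2\Gamma q$, then gives (12) with $R_1,R_2=O(h^2)$.

*Proof of (16).* Set $x=-it$, so that $B=\beta$, $iX=G$ and $D=\partial_y+\partial_t$. Let $n_\pm=(\beta-b)/(G\mp\Gamma)$. On the curve $t=\pm\gamma$ we have $n_\pm=\beta_t/b=\mp v$. The identities
$$D^2B=\Delta B+2D\beta_t,\qquad(DB)^2=B_x^2+B_y^2+2\beta_tD\beta$$
show that on this curve
$$Tn_\pm+\sigma=W+D\Big(n_\pm-\frac{\beta_t}{2\beta}\Big).$$
Regard $\beta$ as a function of $G$. Then $n_\pm$ is its difference quotient and $\beta_t/\beta$ is its derivative. By Taylor's formula, the expression in parentheses has zero $t$-derivative on the curve. So $D$ acts on it as the derivative along the curve, where its value is $\mp v/2$. Thus
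$$Tn_\pm+\sigma=W\mp v'/2\quad\text{at }t=\pm\gamma .$$
Now $n_-=-m_1$ and $n_+=-m_1-vm_0$. By (6), the last two equalities read $k_{10}+vk_{00}=vk$ and $k_{10}-vk_{11}=vk$. This is (16). ∎

## 6. Proof of the theorem

Choose $\psi\ne0$ in $\operatorname{span}(\psi_+,\psi_-)$ with
$$f(-c)=0.$$
This is possible because it is one linear condition.

Proposition 7 also applies to $\check\psi$. The corresponding functions are $\check f$ and, say, $z_0^*,z^*,R_1^*,R_2^*$. Since $m_1(-x,-y)=-(m_1+vm_0)(x,y)$, we have $z_0^*(0)=-z_0(0)-v(0)f(0)$. Hence
$$z^*(0)=-v(0)f(0)+O\big(|z(0)|+h|f(0)|\big).\tag{17}$$

Let
$$g(y)=\exp\int_c^y\Big(\frac\Gamma h+k\Big).$$
For any $y_0\in I\cup\{\infty\}$, the system (12) integrates to
$$\frac{f(y)}{g(y)}=f(c)+\frac1h\int_c^y\frac{z/q+R_1}g,\tag{18}$$
$$(gz)(y)=(gz)(y_0)+\frac1h\int_{y_0}^yg\,(R_2-h\nu\check f),\tag{19}$$
where $(gz)(\infty)=0$.

On $I$, the function $\Gamma$ has the sign of $c-y$ and $|\Gamma|\ge\delta\min(1,|y-c|)$. Consequently
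$$g(s)/g(y)\lesssim e^{-|s-y|/\sqrt h}\quad\text{if $y$ lies between $s$ and $c$.}\tag{20}$$
For $s\le y\le c$ in $I$, we also have $\int_s^y\Gamma\ge\delta(y-s)(c-s)$. So
$$\ell(s):=\int_s^c\frac{g(s)^2}{g(y)^2}\,dy\lesssim\min\Big(\sqrt h,\frac h{c-s}\Big),\qquad\|\ell\|_{L^2(-c/2,c)}\lesssim h^{3/4}.\tag{21}$$
By Young's inequality, an integral operator with kernel bounded as in (20) has norm $O(\sqrt h)$ on $L^2$. Thus (19) with $y_0=\infty$, followed by (18), gives
$$\|f-f(c)g\|\lesssim h^{-1}\big(\|R_1\|+\|R_2\|\big)+|\nu|\,\|\check f\|,\quad\text{all norms in }L^2(c,\infty).\tag{22}$$
Formulas (18), (19) and (22) hold equally for $\check\psi$.

**Step 1: normalization.** Use the weight $0$. Since $\nu=O(h)$, the functions $R_1$, $R_2$ and $h\nu\check f$ are $O(h^2\|\psi\|_0)$ in $L^2(I)$. By (10), there is $y_0\in[-c/2,-c/4]$ with $|z(y_0)|\lesssim\|\psi\|_0$. Then (19) and (20) give $\|z\|_{L^2(0,c)}\lesssim h^{3/2}\|\psi\|_0$. By (18) and (22),
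$$\|f-f(c)g\|_{L^2(0,\infty)}\lesssim h\|\psi\|_0 .$$
Since $\check f(c)=0$, the same argument for $\check\psi$ gives $\|\check f\|_{L^2(0,\infty)}\lesssim h\|\psi\|_0$.

By Laplace's method, $\int_0^\infty g^2=\sqrt{\pi h/\omega}\,(1+O(h^{1/2}))$. So the second estimate in (13) gives $\|\psi\|_0\lesssim h^{1/4}|f(c)|$. In particular $f(c)\neq0$, and we normalize $f(c)=1$. Then
$$\|\psi\|_0+\|f\|_{L^2}\lesssim h^{1/4},\qquad\int_0^\infty gf=\sqrt{\pi h/\omega}\,\big(1+O(h^{1/2})\big).\tag{23}$$

**Step 2: the upper half-line.** From now on, take
$$\Phi(y)=\int_y^\infty\max(\Gamma,0),\qquad N=N_\Phi,\qquad\Lambda=2h^{1/2}e^{S/h}\nu .$$
Then $\Phi=0$ on $[c,\infty)$, $e^{\Phi/h}\asymp1/g$ on $[-c/2,c]$, and $\check\Phi=S-\Phi$. The number $N$ is finite because $\Phi$ is bounded.

In $L^2(-c/2,c)$, the functions $R_1/g$ and $R_2/g$ are $O(h^2N)$. So is $h\nu\check f/g$, because $\Phi(-c/2)<S$ and $|\nu|e^{S/h}\|\psi\|_0\le N$. By (10), we can choose a new $y_0\in[-c/2,-c/4]$ with $|z(y_0)|\lesssim Ng(y_0)$. Dividing (19) by $g(y)^2$ and using (20) and (21), we get
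$$|z(0)|\lesssim hN\,g(0),\qquad\int_0^c\frac{|z|}g\lesssim h^{7/4}N .$$
By (18), and then (17),
$$\sup_{[0,c]}|f/g-1|\lesssim h^{3/4}N,\qquad z^*(0)=-v(0)g(0)\big(1+O(h+h^{3/4}N)\big).\tag{24}$$

**Step 3: the splitting.** Apply (13) to $\check\psi$ with the weight $S-\Phi$. The number $N$ is unchanged, so
$$\|gR_j^*\|_{L^2(0,c)}+\|R_j^*\|_{L^2(c,\infty)}\lesssim h^2Ne^{-S/h}\qquad(j=1,2).\tag{25}$$
Formula (19) for $\check\psi$, with $y_0=\infty$, therefore gives, uniformly in $y\ge0$,
$$(gz^*)(y)=\nu\int_y^\infty gf+O\big(hNe^{-S/h}\big).\tag{26}$$
Put $y=0$ and insert (23) and (24). Since $\Gamma$ is even,
$$g(0)^2=e^{-S/h}\exp\int_0^c\frac{2W+v'}v .$$
We obtain
$$\Lambda=-c_0+O\big(h^{1/2}+h^{3/4}N\big).\tag{27}$$

**Step 4: bounding $N$.** We estimate $|f|_\Phi$ on three intervals.

On $(0,\infty)$, (23) and (24) give
$$\|e^{\Phi/h}f\|_{L^2(0,\infty)}\lesssim1+h^{3/4}N .$$

For $(-c,0)$, note that $e^{S/h}|gz^*|\lesssim|\Lambda|+hN$ on $[0,c]$, by (26) and (23). Multiply (18) for $\check\psi$ by $g(y)^2$, and use $\check f(c)=0$, (21) and (25). This gives
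$$\|e^{\Phi/h}f\|_{L^2(-c,0)}\asymp e^{S/h}\|g\check f\|_{L^2(0,c)}\lesssim h^{-1/4}|\Lambda|+h^{3/4}N .$$

For $(-\infty,-c)$, use (22) for $\check\psi$ with (25) and (23):
$$\|e^{\Phi/h}f\|_{L^2(-\infty,-c)}=e^{S/h}\|\check f\|_{L^2(c,\infty)}\lesssim hN+h^{-1/4}|\Lambda| .$$

Also $|\nu|e^{S/h}\|\psi\|_0\lesssim h^{-1/4}|\Lambda|$, by (23). So (13) and (27) give
$$N\lesssim1+h^{-1/4}|\Lambda|+h^{3/4}N\lesssim h^{-1/4}+h^{1/2}N .$$
Hence $N\lesssim h^{-1/4}$, and (27) becomes $\Lambda=-c_0+O(h^{1/2})$. Therefore
$$\lambda_--\lambda_+=-2h^2\nu=c_0\,h^{3/2}e^{-S/h}\big(1+O(h^{1/2})\big).$$
Finally $c_0>0$, because $v(0)=2\Gamma(0)q(0)>0$. So $\lambda_1=\lambda_+$ and $\lambda_2=\lambda_-$, and the theorem is proved. ∎
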